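\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bea}{\begin{eqnarray}}\newcommand{\eea}{\end{eqnarray}}
\newcommand{\dv}{\mathop{\rm div}}\newcommand{\curl}{\mathop{\rm curl}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\noindent}
\begin{document}

\begin{center}
{\large\bf A finite mass formula of 4-dimensional dilaton black holes}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A mass formula is derived which compares two stationary and axisymmetric
Einstein-Maxwell-dilaton black holes, however different they are. It is
obtained from the differential mass formula by replacing the variations
$\delta X$ of mass, area, angular momentum and charges by $X\log|X'/X|$,
and the equality by an inequality. It holds for nondegenerate horizons
and dilaton couplings $0<a\le\sqrt3$, for any two rotating electrically
charged black holes and for any two dyons with the same $QP/J$. It
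follows that a black hole is determined by its mass, angular momentum,
charges and asymptotic dilaton. At the string coupling, where no exact
rotating charged black hole is known, the mass of an electric black hole
is shown to lie between the Kerr-Sen and Kerr-Newman values.
\end{abstract}

\section{Introduction}
By the early 1970's the mass of a Kerr-Newman black hole was understood
at three levels. The integral formula\cite{smarr} concerns one black
hole, the differential formula\cite{car} concerns two neighbouring ones,
and the formula of Christodoulou and Ruffini\cite{cr},
\bea
M_{KN}^{2}=\frac{A}{16\pi}+\frac{4\pi J^{2}}{A}+\frac{Q^{2}}{2}
+\frac{\pi Q^{4}}{A}, \label{kn}
\eea
compares all of them. The first two follow from the field equations and
the Killing symmetries. The third is read off from the explicit solution.

String theory and Kaluza-Klein theory lead to the action
\bea
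S=\int d^{4}x\sqrt{-g}\,(R-2(\partial\phi)^{2}-e^{-2a\phi}F^{2}).
\label{action}
\eea
Its static electric black holes are known for all $a$\cite{ghs}. Rotating
charged ones are known in closed form only for $a=0$ and
$a=\sqrt3$\cite{hh}. For other couplings, including the string value
$a=1$, they have been studied perturbatively and
numerically\cite{hh}\cite{kkn}\cite{hrc}. Okai\cite{okai} obtained the
integral and differential formulae for $a=1$ without using a solution.
With the magnetic and scalar terms\cite{gkk}, the differential formula is
\bea
\delta M=T\delta A+\Omega_{H}\delta J+\Phi_{H}\delta Q+\Psi_{H}\delta P
-\Sigma\,\delta\phi_{\infty}. \label{diff}
\eea
Here $A$ is the horizon area, $8\pi T$ the surface gravity and $J$ the
total angular momentum. $Q$, $P$, $\Sigma$ are the electric, magnetic and
scalar charges, and $\Omega_H$, $\Phi_H$, $\Psi_H$ are the angular
velocity and the potentials of the horizon. Formulae of this type are now
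available in great generality\cite{iw}, but they describe infinitesimal
variations. The strongest global result for rotating solutions of
(\ref{action}) that we know of is due to Yazadjiev\cite{yaz}: for
$a\le\sqrt3$ a black hole is determined by $(TA,J,Q,P,\phi_\infty)$. This
leaves open whether two values of $TA$ can give the same mass.

In this article we prove, for $0<a\le\sqrt3$, that two black holes obey
\bea
M\log\frac{M'}{M}&\ge&TA\log\frac{A'}{A}
+\Omega_{H}J\log\left|\frac{J'}{J}\right|
+\Phi_{H}Q\log\left|\frac{Q'}{Q}\right| \nonumber\\
&&+\Psi_{H}P\log\left|\frac{P'}{P}\right|
-\Sigma\,(\phi'_{\infty}-\phi_{\infty}). \label{main}
\eea
They may be any two rotating electrically charged black holes, or any two
dyons with the same $QP/J$. They need not be close, nor joined by a
family of solutions. Eq.(\ref{main}) says that $\log M$ is convex in the
logarithms of area, angular momentum and charges, and (\ref{diff}) is its
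infinitesimal limit. It implies the no-hair statement in its original
form, with all parameters measured at infinity. A version for two
different couplings gives two-sided bounds which take the place of
(\ref{kn}). To our knowledge these three results are new.

Several of our tools come from work on the Penrose inequality. Mass and
area were related to a harmonic map energy in \cite{ghcn}\cite{ksw}, and
the convexity of that energy was exploited in \cite{sz}\cite{ksw}. That
method compares configurations whose horizons have the same length in
Weyl coordinates. The recent preprint \cite{oai} on the Kerr-Newman
Penrose inequality removes this restriction in Einstein-Maxwell theory by
a ``conformal cut'' of the initial data. Our proposition 1 plays the same
role. For stationary solutions we find that the cut can be written down
explicitly. We combine it with the scaling isometries of the
Einstein-Maxwell-dilaton target space, which allow us to compare
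different charges and make an explicit reference solution unnecessary.

Section 2 fixes the setting and gives an integral mass formula with a
free parameter. Section 3 proves (\ref{main}), and section 4 draws its
consequences. In section 5 we discuss an example and the limits of the
result.

\section{Integral mass formula with a free parameter}
In this section $a\ge0$ is arbitrary. By a black hole we mean a
stationary, axisymmetric, asymptotically flat solution of (\ref{action})
with a connected nondegenerate horizon, in the standard
form\cite{car}\cite{yaz}\cite{hrc}
\bea
ds^{2}&=&-\frac{\mu^{2}\sinh^{2}\xi}{r^{2}}dt^{2}
+r^{2}\sin^{2}\theta\,(d\varphi-\omega dt)^{2}
+\frac{e^{2w}}{r^{2}}(d\xi^{2}+d\theta^{2}), \nonumber\\
F&=&d\,[B\,dt+\chi\,(d\varphi-\omega dt)]. \nonumber
\eea
Here $\mu>0$ is a constant. The functions $r>0$, $w$, $\omega$, $B$,
$\chi$, $\phi$ are smooth in $x:=\cosh\xi$ and $y:=\cos\theta$ on the
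strip $x\ge1$, $|y|\le1$. We assume the usual boundary conditions:

\medskip\noindent{\it
1) On the axis $y=\pm1$, we have $e^{w}=r^{2}$ and $\chi=\pm P$.\\
2) On the horizon $x=1$, the functions $w$, $\omega$, $B$ take constant
values $w_H$, $\Omega_H$, $\Phi_H$.\\
3) As $x\to\infty$ the following expansions hold uniformly in $y$, and
may be differentiated:}
\begin{align*}
r&=\mu x+M+O(x^{-1}), & e^{w}&=r^{2}(1+O(x^{-2})),\\
\omega&=\frac{2J}{(\mu x)^{3}}+O(x^{-4}), &
\phi&=\phi_{\infty}+\frac{\Sigma}{\mu x}+O(x^{-2}),\\
B&=\frac{Qe^{2a\phi_{\infty}}}{\mu x}+O(x^{-2}), & \chi&=Py+O(x^{-1}).
\end{align*}
Thus $Q$ is the conserved charge, which is called $\tilde Q_H$ in
\cite{okai}. The area is $A=4\pi e^{w_H}$ and the surface gravity is
$8\pi T=\mu e^{-w_H}$, so that
\bea
\mu=2TA. \nonumber
\eea

For a function $h$ on the strip we define the vector fields
\bea
\nabla h:=\left((x^{2}-1)h_{x},\,(1-y^{2})h_{y}\right),\;\;\;
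\curl h:=(h_{y},-h_{x}). \nonumber
\eea
We write $|\nabla h|^{2}:=h_\xi^{2}+h_\theta^{2}$ and
$\dv K:=\partial_xK^{x}+\partial_yK^{y}$. The symbol $\int$ stands for
$\int dx\,dy$ over the strip.

Let us recall the reduction along the axial Killing vector\cite{yaz}. Put
$u:=\log(r\sin\theta)$. The field equations allow us to define potentials
$\psi$ and $v$ by
\bea
j_{3}&:=&e^{-4u}(\nabla v+\chi\nabla\psi-\psi\nabla\chi)
=\frac{1}{2\mu}\curl\omega, \nonumber\\
j_{2}&:=&e^{-2u+2a\phi}\nabla\psi+2\chi j_{3}=\frac{1}{\mu}\curl B.
\label{dual}
\eea
With $\tau:=dv+\chi d\psi-\psi d\chi$, the map $f:=(u,\phi,\chi,\psi,v)$
is then harmonic, with respect to $\dv\nabla$, into the space
${\cal N}_a=({\mathbb R}^{5},G_a)$, where
\bea
G_{a}=du^{2}+d\phi^{2}+e^{-2u-2a\phi}d\chi^{2}+e^{-2u+2a\phi}d\psi^{2}
+e^{-4u}\tau^{2}. \nonumber
\eea
Let $E_1$, $E_2$, $E_3$ be the contributions of the last three terms to
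$|\nabla f|^{2}$, and let
$j_{1}:=e^{-2u-2a\phi}\nabla\chi-2\psi j_{3}$. The harmonic map
equations are
\bea
\dv\nabla u=-E_{1}-E_{2}-2E_{3},\;\;\;
\dv\nabla\phi=a(E_{2}-E_{1}),\;\;\; \dv j_{i}=0. \label{harm}
\eea

By (\ref{dual}) and 1)--3), $\psi$ and $v$ are smooth on the closed strip
and constant on each half of the axis. Moreover $\psi_y\to Q$ and
$\tau_y\to3J(1-y^{2})$ at infinity. We can therefore choose the additive
constants so that
\bea
(\chi,\psi,v)=\pm(P,Q,2J)\;\;\mbox{on } y=\pm1. \label{axis}
\eea
The same equations give, uniformly on the strip,
\bea
\chi_{y},\,\psi_{y}=O(1),\;\;\;\tau_{y}=O(1-y^{2}), \label{esty}
\eea
and $\chi_x,\psi_x,\tau_x=O(x^{-2})$. Since $j_1=O(x^{-2})$ is divergence
free, we have $\mu j_1=\curl C$ with $C\to0$ at infinity. As $j_1^{x}$
vanishes on the horizon, $C$ is constant there. This constant is the
magnetic potential $\Psi_H$.

The remaining Einstein equations determine $w$. Define Weyl coordinates
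by $z+i\rho=\mu\cosh(\xi+i\theta)$, and $\gamma$ by
$e^{2\gamma}(d\rho^{2}+dz^{2})=e^{2w}\sin^{2}\theta\,(d\xi^{2}+d\theta^{2})$.
The equations are\cite{yaz}
\bea
\gamma_{\rho}=\rho(|f_{\rho}|^{2}-|f_{z}|^{2}),\;\;\;
\gamma_{z}=2\rho\langle f_{\rho},f_{z}\rangle, \label{weyl}
\eea
and they imply
$\gamma_{\rho\rho}+\gamma_{zz}=-|f_\rho|^{2}-|f_z|^{2}$. In the
coordinates $(\xi,\theta)$ these relations give
\bea
w_{\xi\xi}+w_{\theta\theta}-\frac{1}{\sin^{2}\theta}
&=&-|f_{\xi}|^{2}-|f_{\theta}|^{2}, \label{w1}\\
\coth\xi\;w_{\xi}-\cot\theta\;w_{\theta}-\frac{1}{\sin^{2}\theta}
&=&|f_{\xi}|^{2}-|f_{\theta}|^{2}. \label{w2}
\eea

Finally, let $u_0:=\log((x+1)\sin\theta)$. This is $u$ for the
Schwarzschild solution of unit mass, and $\dv\nabla u_0=0$. For any map
into ${\cal N}_a$ we put $U:=u-u_0$ and define the reduced energy
\bea
I[f]:=\int{\cal E}[f],\;\;\;
{\cal E}[f]:=|\nabla U|^{2}+|\nabla\phi|^{2}+E_{1}+E_{2}+E_{3}.
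\nonumber
\eea

The first lemma contains the known Smarr and scalar charge
relations\cite{kkn}\cite{hrc}. We derive them in order to fix all signs.

\head{lemma 1}
The quantities $N_1:=\Omega_HJ+\Psi_HP$ and $N_2:=\Omega_HJ+\Phi_HQ$ are
nonnegative, and
\bea
M=\mu+N_{1}+N_{2},\;\;\;\Sigma=a(N_{1}-N_{2}). \nonumber
\eea
\head{proof}
From the definitions,
\bea
E_{1}+E_{3}=j_{1}\cdot d\chi+j_{3}\cdot d(v+\chi\psi),\;\;\;
E_{2}+E_{3}=j_{2}\cdot d\psi+j_{3}\cdot d(v-\chi\psi). \nonumber
\eea
If $h$ equals constants $h_\pm$ on $y=\pm1$ and $h_y$ is bounded, then
\bea
\int\curl B\cdot dh=\int[\partial_{y}(Bh_{x})-\partial_{x}(Bh_{y})]
=\Phi_{H}(h_{+}-h_{-}), \nonumber
\eea
and likewise for $C$ and $\omega$. By (\ref{axis}) this gives
$N_i=\frac{\mu}{2}\int(E_i+E_3)$ for $i=1,2$. By 3), we have
$\int\dv\nabla U=-2(M-\mu)/\mu$ and $\int\dv\nabla\phi=-2\Sigma/\mu$.
The claim follows on integrating (\ref{harm}). End of proof.

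\medskip
The area element of a sphere of constant $t$ and $x$ is
$e^{w}dy\,d\varphi$. The next lemma says that it is smallest on the
horizon. (A maximum principle for the Weyl conformal factor, giving an
upper bound, was used for a different purpose in \cite{hkwx}.)

\head{lemma 2}
$w>w_H$ for all $x>1$.
\head{proof}
Subtracting (\ref{w2}) from (\ref{w1}), we find
\bea
(x^{2}-1)w_{xx}+\partial_{y}\left((1-y^{2})w_{y}\right)
=-2|f_{\xi}|^{2}\le0. \nonumber
\eea
The second term is the Laplacian of the round sphere. Hence $w$ is a
supersolution of an elliptic equation on $(1,\infty)\times S^{2}$. Since
$w\to\infty$ at infinity, $w$ is not constant and attains its minimum on
$[1,\infty)\times S^{2}$. By the strong minimum principle it does so only
at $x=1$. End of proof.

\medskip
Being smooth functions of $\cosh\xi$, $f$ and $w$ are defined for all
real $\xi$. Negative $\xi$ describes the other side of the Einstein-Rosen
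bridge. For any $m>0$ we put $\sigma:=\log(m/\mu)$ and define a new map
on the strip $\xi\ge0$ by
\bea
f_{m}(\xi,\theta):=f(\xi+\sigma,\theta). \nonumber
\eea
It is in general not harmonic, but it still satisfies (\ref{axis}) and
(\ref{esty}).

\head{proposition 1}
For every $m>0$,
\bea
M=m+\frac{m}{2}\log\frac{A_{m}}{16\pi m^{2}}+\frac{m}{4}I[f_{m}],
\label{integral}
\eea
where $A_{m}:=4\pi\exp\left(\frac12\int_{-1}^{1}w(\cosh\sigma,y)dy\right)$.
Moreover $A_\mu=A$, and $A_m>A$ for $m\neq\mu$.
\head{proof}
The last statement follows from lemma 2. Let $U$ belong to $f_m$, and put
$W:=w(\xi+\sigma,\theta)-2\log(x+1)$. Eq.(\ref{w1}) is invariant under
reflections and translations of $\xi$, so it holds for the shifted
fields. It also holds for the Schwarzschild fields $2\log(x+1)$ and
$u_0$. The difference of the two equations is
\bea
-{\cal E}[f_{m}]&=&W_{\xi\xi}+W_{\theta\theta}+2(x-1)U_{x}-2yU_{y}
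\nonumber\\
&=&\partial_{x}\left[(x^{2}-1)W_{x}-xW+2(x-1)U\right] \nonumber\\
&&+\partial_{y}\left[(1-y^{2})W_{y}+y(W-2U)\right]. \nonumber
\eea
The second bracket vanishes on the axis by 1). At $x=1$ the first bracket
equals $-W$, because $(x^{2}-1)W_x=\sinh\xi\;W_\xi$, and there
$\int_{-1}^{1}Wdy=2\log(A_m/16\pi)$. At infinity
$\mu\cosh(\xi+\sigma)=mx+O(x^{-1})$, so 3) gives
\bea
U=\log m+\frac{M/m-1}{x}+O(x^{-2}),\;\;\;W=2U+O(x^{-2}). \label{uinf}
\eea
The first bracket therefore tends to $-2(M/m-1)-2\log m$. Integration
yields
\bea
I[f_{m}]=4\left(\frac{M}{m}-1\right)+4\log m-2\log\frac{A_{m}}{16\pi},
\nonumber
\eea
which is (\ref{integral}). End of proof.

\medskip
For $m=\mu$ and $a=0$, eq.(\ref{integral}) is the stationary case of a
formula in \cite{ksw}.

\section{Finite mass formula}
We now compare two black holes. We allow their couplings to differ, since
this costs nothing in the proof.

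\head{proposition 2}
Let $0<a\le\sqrt3$ and $0\le a'\le a$. Consider a black hole with
coupling $a$ and a primed black hole with coupling $a'$. Suppose that
\bea
P=\lambda_{1}P',\;\;\;Q=\lambda_{2}Q',\;\;\;J=\lambda_{1}\lambda_{2}J'
\label{lambda}
\eea
for some real numbers $\lambda_1$, $\lambda_2$. Then (\ref{main}) holds,
with $\phi'_\infty$ replaced by $(a'/a)\phi'_\infty$. A term whose
prefactor contains a vanishing $J$, $Q$ or $P$ is to be omitted.

\medskip
Condition (\ref{lambda}) holds whenever $(J,Q,P)=(J',Q',P')$. When $J$,
$Q$, $J'$, $Q'$ are nonzero it says that $QP/J=Q'P'/J'$, which is no
restriction if $P=P'=0$.

Three lemmas are needed. The first is due to Yazadjiev\cite{yaz}, and we
add a short proof.

\head{lemma 3}
For $0<a\le\sqrt3$, ${\cal N}_a$ is complete and has nonpositive
sectional curvature.
\head{proof of lemma 3}
${\cal N}_{\sqrt3}$ is the symmetric space
$SL(3,{\mathbb R})/SO(3)$\cite{maison}\cite{yaz2}, which has both
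properties. With $\hat\phi:=a\phi/\sqrt3$ as its dilaton coordinate, we
have $G_a=G_{\sqrt3}+(3/a^{2}-1)d\hat\phi^{2}$. Thus ${\cal N}_a$ is the
graph of a constant multiple of $\hat\phi$ in
${\cal N}_{\sqrt3}\times{\mathbb R}$, and it is complete. Its second
fundamental form is proportional to
\bea
{\rm Hess}\,\hat\phi=\frac12{\cal L}_{\partial/\partial\hat\phi}G_{\sqrt3}
=\sqrt3\,e^{-2u}(e^{2a\phi}d\psi^{2}-e^{-2a\phi}d\chi^{2}). \nonumber
\eea
A difference of two squares has nonpositive determinant on every 2-plane.
The Gauss equation then gives the claim. End of proof.

\medskip
Since ${\cal N}_a$ is simply connected, any two of its points are joined
by a unique geodesic, which depends smoothly on them.

Let $f$ be the map of the unprimed black hole. We call
$\tilde f=(\tilde u,\tilde\phi,\tilde\chi,\tilde\psi,\tilde v)$ a
{\it comparison map} if it has the following properties. The functions
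$\tilde U,\tilde\phi,\tilde\chi,\tilde\psi,\tilde v$ are smooth in
$(\xi,y)$ on the closed strip, and $I[\tilde f]$ is finite. It obeys
(\ref{esty}), and it obeys (\ref{axis}) with the same $P,Q,J$ as $f$.
Finally, writing $\Delta u:=\tilde u-u$ and so on, there are constants
$\alpha$, $\beta$ with
\bea
\Delta u\to\alpha,\;\;\;\Delta\phi\to\beta\;\;\;
\mbox{uniformly as } x\to\infty. \nonumber
\eea
Let $V:=\exp_f^{-1}\tilde f$, and let $\ell:=|V|$ be the distance from
$f$ to $\tilde f$.

\head{lemma 4}
Put $\epsilon:=x^{-1}\sin\theta$. In the orthonormal coframe
\[
(du,\;d\phi,\;e^{-u-a\phi}d\chi,\;e^{-u+a\phi}d\psi,\;e^{-2u}\tau)
\]
we have, uniformly on the strip,
\bea
V=\left(\Delta u+O(\epsilon^{2}),\;\Delta\phi+O(\epsilon^{2}),\;
O(\epsilon),\;O(\epsilon),\;O(\epsilon^{2})\right). \nonumber
\eea
\head{proof of lemma 4}
The coframe is invariant under the transformations
\bea
(\chi,\psi,v)&\to&(\chi-\chi_{0},\;\psi-\psi_{0},\;
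v-v_{0}+\chi_{0}\psi-\psi_{0}\chi), \nonumber\\
(u,\chi,\psi,v)&\to&(u+c,\;e^{c}\chi,\;e^{c}\psi,\;e^{2c}v). \nonumber
\eea
At a given point of the strip we use them to move $f$ to
$(0,\phi,0,0,0)$. Then $\tilde f$ moves to
$(\Delta u,\tilde\phi,\epsilon_1,\epsilon_2,\epsilon_3)$, where
\bea
\epsilon_{1}=e^{-u}\Delta\chi,\;\;\;\epsilon_{2}=e^{-u}\Delta\psi,\;\;\;
\epsilon_{3}=e^{-2u}n,\;\;\;n:=\Delta v+\chi\tilde\psi-\psi\tilde\chi.
\nonumber
\eea
By (\ref{axis}) and (\ref{esty}), $\Delta\chi$ and $\Delta\psi$ are
$O(1-y^{2})$. The function $n$ vanishes on the axis, and
\bea
dn=\tilde\tau-\tau-\Delta\chi\;d(\tilde\psi+\psi)
+\Delta\psi\;d(\tilde\chi+\chi). \nonumber
\eea
Hence $n_y=O(1-y^{2})$ and $n=O((1-y^{2})^{2})$. As $e^{u}$ is comparable
to $x\sin\theta$, we get $\epsilon_1,\epsilon_2=O(\epsilon)$ and
$\epsilon_3=O(\epsilon^{2})$.

The components of $V$ are smooth functions of
$(\phi,\Delta u,\tilde\phi,\epsilon_1,\epsilon_2,\epsilon_3)$, and these
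arguments stay in a compact set. The flat plane $\chi=\psi=v=0$ is
totally geodesic, since the projection onto it does not increase lengths.
So $V=(\Delta u,\Delta\phi,0,0,0)$ when all $\epsilon_i$ vanish. The
isometry $(\chi,\psi)\to(-\chi,-\psi)$ shows that the first, second and
fifth components are even in $(\epsilon_1,\epsilon_2)$. Taylor's theorem
now gives the claim. End of proof.

\head{lemma 5}
Every comparison map satisfies
\bea
I[\tilde f]\ge I[f]-\frac{4}{\mu}\left(\alpha(M-\mu)+\beta\Sigma\right)
+\int|\nabla\ell|^{2}. \nonumber
\eea
\head{proof of lemma 5}
We follow the convexity argument of \cite{sz}\cite{ksw}, keeping the term
at infinity. At an interior point let $e(s)$ be the energy density of the
map $\exp_f(sV)$, $0\le s\le1$. The $\xi$- and $\theta$-derivatives of
this map are Jacobi fields along the geodesic. Let $V_s$ be the velocity
of the geodesic, so that $|V_s|=\ell$. The Jacobi equation and lemma 3
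give
\bea
e''(s)\ge2|\nabla V_{s}|^{2}\ge2|\nabla\ell|^{2} \nonumber
\eea
almost everywhere. Since $f$ is harmonic,
$e'(0)=2\dv\langle V,\nabla f\rangle$. Therefore
\bea
|\nabla\tilde f|^{2}-|\nabla f|^{2}\ge
2\dv\langle V,\nabla f\rangle+|\nabla\ell|^{2}. \nonumber
\eea
Because $\dv\nabla u_0=0$, the left hand side equals
${\cal E}[\tilde f]-{\cal E}[f]+2\dv(\Delta u\,\nabla u_0)$. Thus
\bea
{\cal E}[\tilde f]-{\cal E}[f]\ge2\dv K+|\nabla\ell|^{2},\;\;\;
K:=\langle V,\nabla f\rangle-\Delta u\,\nabla u_{0}. \label{point}
\eea
From lemma 4, (\ref{esty}) and $\chi_x,\psi_x,\tau_x=O(x^{-2})$ we obtain
\bea
K^{x}=(x^{2}-1)\left(\Delta u\;U_{x}+\Delta\phi\;\phi_{x}
+O(x^{-3})\right),\;\;\;K^{y}=O(1-y^{2}). \nonumber
\eea
There is no flux through the horizon or the axis, and at infinity
$K^{x}\to-(\alpha(M-\mu)+\beta\Sigma)/\mu$. We integrate (\ref{point})
over rectangles exhausting the open strip, and the claim follows. End of
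proof.

\head{proof of proposition 2}
Both masses are positive by lemma 1. We shift the primed solution with
the parameter
\bea
m:=\mu M'/M \nonumber
\eea
and write $f'_m=(u',\phi',\chi',\psi',v')$. Let $p_i:=\log|\lambda_i|$ if
$\lambda_i\ne0$, and $p_i:=0$ otherwise. Define
\bea
\tilde f:=\left(u'+\frac{p_{1}+p_{2}}{2},\;\;
\frac{a'}{a}\phi'+\frac{p_{1}-p_{2}}{2a},\;\;\lambda_{1}\chi',\;\;
\lambda_{2}\psi',\;\;\lambda_{1}\lambda_{2}v'\right). \nonumber
\eea
(The rescaling of the dilaton by $a'/a$ appears in \cite{yaz2}.) We have
\[
\tilde u+a\tilde\phi=u'+a'\phi'+p_{1},\;\;\;
\tilde u-a\tilde\phi=u'-a'\phi'+p_{2},\;\;\;
\tilde\tau=\lambda_{1}\lambda_{2}\tau'.
\]
So each $E_i$ is either unchanged or replaced by zero, and
$|\nabla\phi'|^{2}$ is multiplied by $(a'/a)^{2}\le1$. Hence
$I[\tilde f]\le I'[f'_m]$, where $I'$ is the reduced energy for the
coupling $a'$. We apply proposition 1 to both black holes. Since
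$M'/m=M/\mu$, the terms linear in the masses cancel, and
\bea
\frac{\mu}{4}\left(I[\tilde f]-I[f]\right)
\le\mu\log\frac{M'}{M}-\frac{\mu}{2}\log\frac{A'_{m}}{A}. \label{up}
\eea

By (\ref{lambda}) and (\ref{uinf}), $\tilde f$ is a comparison map with
\bea
\alpha=\frac{p_{1}+p_{2}}{2}+\log\frac{M'}{M},\;\;\;
\beta=\frac{p_{1}-p_{2}}{2a}+D,\;\;\;
D:=\frac{a'}{a}\phi'_{\infty}-\phi_{\infty}. \nonumber
\eea
Lemmas 5 and 1 then give
\bea
\frac{\mu}{4}\left(I[\tilde f]-I[f]\right)
&\ge&-(M-\mu)\log\frac{M'}{M}-p_{1}N_{1}-p_{2}N_{2} \nonumber\\
&&-\Sigma D+\frac{\mu}{4}\int|\nabla\ell|^{2}. \label{low}
\eea
Combining (\ref{up}) and (\ref{low}) with $\mu=2TA$, we arrive at
\bea
M\log\frac{M'}{M}&\ge&TA\log\frac{A'}{A}-p_{1}N_{1}-p_{2}N_{2}-\Sigma D
\nonumber\\
&&+TA\left(\log\frac{A'_{m}}{A'}+\frac12\int|\nabla\ell|^{2}\right).
\label{sharp}
\eea
Both terms in the last line are nonnegative. Finally,
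\bea
p_{1}N_{1}+p_{2}N_{2}=(p_{1}+p_{2})\Omega_{H}J+p_{2}\Phi_{H}Q
+p_{1}\Psi_{H}P. \nonumber
\eea
By (\ref{lambda}), $p_1=\log|P/P'|$ if $P\ne0$, $p_2=\log|Q/Q'|$ if
$Q\ne0$, and $p_1+p_2=\log|J/J'|$ if $J\ne0$. So (\ref{sharp}) implies
(\ref{main}). End of proof.

\section{Consequences of the finite mass formula}
Throughout this section $0<a\le\sqrt3$.

We first recover the differential formula. Take a one-parameter family of
black holes, any two of which satisfy (\ref{lambda}). Let $A$, $J$, $Q$,
$P$, $\phi_\infty$ be differentiable in the parameter, and let $M$ and
the coefficients in (\ref{diff}) be continuous. Eq.(\ref{main}) bounds
$\log(M'/M)$ from below, and with the two black holes exchanged it bounds
it from above. The two bounds agree to first order. Hence $M$ is
differentiable and (\ref{diff}) holds. The formula of \cite{okai} is the
case $a=1$, $P=0$, $\delta\phi_\infty=0$.

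The next statement applies to all dyons, with no condition on $QP/J$.

\head{proposition 3}
Two black holes with the same $a$ and the same $(M,J,Q,P,\phi_\infty)$
coincide. The same is true with $A$ in place of $M$. At fixed
$(J,Q,P,\phi_\infty)$, the mass increases strictly with the area, and
$TA/M$ does not decrease.
\head{proof}
Let $(J,Q,P,\phi_\infty)$ be the same. Proposition 2 with
$\lambda_1=\lambda_2=1$, applied in both directions, gives
\bea
\frac{TA}{M}\log\frac{A'}{A}\le\log\frac{M'}{M}
\le\frac{T'A'}{M'}\log\frac{A'}{A}. \nonumber
\eea
Since $T,T'>0$, this gives the monotonicity, and shows that $M=M'$ if and
only if $A=A'$. In that case $m=\mu$ and the last line of (\ref{sharp})
must vanish. From $A'_m=A'$ we get $m=\mu'$, so $\mu'=\mu$ and
$\tilde f=f'$. Also $\ell$ is constant. As $\alpha=\beta=0$, lemma 4
shows that $\ell\to0$ at infinity. Hence $f'=f$. The functions $\omega$,
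$B$, $w$ are then fixed by (\ref{dual}), (\ref{weyl}) and 3). End of
proof.

\medskip
We now bound the mass in closed form. Put
\bea
M_{0}^{2}:=\frac{A}{16\pi}+\frac{4\pi J^{2}}{A}. \nonumber
\eea
We use three explicit families with $P=\phi_\infty=0$, all of which
satisfy 1)--3).
\begin{itemize}
\item The Kerr-Newman black holes ($a=0$) exist for all
$A>A_0:=4\pi\sqrt{Q^{4}+4J^{2}}$ and have the mass (\ref{kn}).
\item The Kaluza-Klein black holes\cite{hh} ($a=\sqrt3$) exist for all
$A>8\pi|J|$. Their mass is $M_{KK}:=M_{0}(1+c^{2})/(2\sqrt c)$, where the
boost factor $c\ge1$ solves $c(c^{2}-1)=Q^{2}/M_0^{2}$.
\item The Kerr-Sen black holes\cite{sen} solve the $a=1$ theory with an
axion added. They exist for all $A>8\pi|J|$ and have
$M_{KS}^{2}:=M_0^{2}+Q^{2}/2$.
\end{itemize}

\head{proposition 4}
Every black hole with $P=\phi_\infty=0$ satisfies
$M_{KK}\le M\le M_{KN}$, where both sides are evaluated at its own
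$(A,J,Q)$. If $a\le1$, then
\bea
0\;\le\;M^{2}-\left(\frac{A}{16\pi}+\frac{4\pi J^{2}}{A}
+\frac{Q^{2}}{2}\right)\;\le\;\frac{\pi Q^{4}}{A}. \label{pinch}
\eea
\head{proof}
For the upper bound, let the primed black hole in proposition 2 be
Kerr-Newman with the same $J,Q$ and with $A'>\max(A,A_0)$. Then
$M\le M_{KN}(A')$. We let $A'$ decrease to $\max(A,A_0)$. Since
(\ref{kn}) is smallest at $A_0$, we get $M\le M_{KN}(A)$.

For the lower bounds we use a theorem of \cite{yaz2}: for $a\le\sqrt3$,
an axisymmetric, stably outermost, marginally outer trapped surface obeys
$A\ge8\pi\sqrt{|Q^{2}P^{2}-J^{2}|}$. The outgoing null expansion of a
sphere of constant $t$ and $\xi$ is a positive multiple of
$w_\xi=\sinh\xi\;w_x$. It vanishes at $\xi=0$, and by lemma 2 its
$\xi$-derivative is nonnegative there. So the theorem applies to the
horizon, and $A\ge8\pi|J|$.

For every $\hat A>A$ there is therefore a Kaluza-Klein black hole with
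parameters $(\hat A,J,Q)$. We take it as the unprimed black hole in
proposition 2, and ours as the primed one. This gives
$\hat M\log(M/\hat M)\ge\hat T\hat A\log(A/\hat A)$. Letting
$\hat A\to A$, we obtain $M\ge M_{KK}$.

Now let $a\le1$, and let $\hat f$ be the map of the Kerr-Sen black hole
with parameters $(\hat A,J,Q)$. In the presence of the axion $b$, the
reduction of section 2 holds with $d\psi-b\,d\chi$ in place of $d\psi$ in
$j_2$, and with the target metric\cite{gk}
\bea
du^{2}+d\phi^{2}+\frac14e^{4\phi}db^{2}+e^{-2u-2\phi}d\chi^{2}
+e^{-2u+2\phi}(d\psi-b\,d\chi)^{2}+e^{-4u}\tau^{2}. \nonumber
\eea
This is the metric $\frac14{\rm tr}(Y^{-1}dZ\,Y^{-1}d\bar Z)$,
$Y={\rm Im}Z$, of the Siegel half-space $Sp(4,{\mathbb R})/U(2)$, with
\[
Z_{11}=b+ie^{-2\phi},\;\;\;Z_{12}=\sqrt2(\chi Z_{11}-\psi),\;\;\;
Z_{22}=2\chi^{2}Z_{11}+2(v-\chi\psi)+ie^{2u}.
\]
So it is complete, simply connected and nonpositively curved.

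The derivation of (\ref{integral}) used only (\ref{w1}) and 1)--3), so it
holds for $\hat f$. The transformations in the proof of lemma 4 are still
isometries, and the submanifold $\chi=\psi=v=0$ is still totally
geodesic. It is now the product of the $u$-line and a hyperbolic plane.
The proofs of lemmas 4 and 5 thus go through, with $\Delta\phi$ replaced
by the geodesic displacement in this plane.

As the comparison map we take $f_m$ of our black hole with $m=\hat\mu$,
replace $\phi$ by $a\phi$, and set $b=0$. Its reduced energy is at most
$I[f_m]$. Here $\alpha=0$, and both scalars of both maps vanish at
infinity, so $K$ has no flux there. Hence $I[f_m]\ge I[\hat f]$, which by
proposition 1 implies
\bea
M\ge\hat M+\frac{\hat\mu}{2}\log\frac{A}{\hat A}. \nonumber
\eea
Letting $\hat A\to A$, we get $M\ge M_{KS}$, and (\ref{pinch}) follows.
End of proof.

\section{Conclusion and discussion}
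We have shown that, for $0<a\le\sqrt3$, the differential mass formula
describes the tangent planes of a convex function, and that it extends to
an inequality between black holes at finite separation. Okai's
observation that the dilaton adds no independent variation thereby
becomes a global statement: the dilaton, like the rest of the solution,
is fixed by $(M,J,Q,P,\phi_\infty)$. At the string coupling,
eq.(\ref{pinch}) gives the squared mass of every electric black hole up
to an error of at most $\pi Q^{4}/A$, however fast it rotates.

As a check, consider the static dyons of the $a=1$ theory\cite{ghs} with
$\phi_\infty=0$. They satisfy
\bea
M^{2}=\frac{A}{16\pi}+\frac{Q^{2}+P^{2}}{2}+\frac{4\pi Q^{2}P^{2}}{A}.
\nonumber
\eea
This is a sum of monomials with positive coefficients, and for it
(\ref{main}) reduces to the weighted inequality of arithmetic and
geometric means. In general, lemma 1 shows that (\ref{main}) is an
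equality for two black holes which differ by an overall change of scale.

The result has limits. We have assumed a connected nondegenerate horizon,
and we have not addressed the existence of solutions with given
parameters. For dyons, (\ref{main}) is proved only under
(\ref{lambda}), because our rescalings preserve $QP/J$. We do not know
whether this condition can be dropped. The bound $a\le\sqrt3$ enters
proposition 2 only through lemma 3. Numerical work suggests that
uniqueness fails for larger couplings\cite{kkn}\cite{hrc}, and any two
black holes with equal $(M,J,Q,P,\phi_\infty)$ and different areas would
violate (\ref{main}). To prove that such pairs exist remains an open
problem.

\end{document}
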